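# End Point of Liquid-Vapor Coexistence in Attractive Bose Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate analytically the end point of liquid-vapor coexistence in dilute attractive Bose mixtures. The first-order transition from the normal gas to the two-component superfluid does not require a self-bound ground state, and it extends deep into the mean-field stable regime. Its threshold is set by the compressibility of a single Bose gas at the λ point. For strongly asymmetric mixtures we solve the problem exactly in terms of this quantity and find coexistence for $g_{12}<-0.25\sqrt{g_{11}g_{22}}$. For arbitrary masses and scattering lengths we obtain the limit of ordinary continuous condensation to leading order in the small specific-heat exponent $\alpha$. It lies at $g_{12}\approx-0.2g$ in a symmetric mixture, and it is the end of coexistence unless a further fixed point intervenes. We give the critical parameters near this threshold and find that the density jump closes with an exponent of order $1/|\alpha|\approx66$. Close to the collapse threshold we calculate the first three terms of the jump.

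---

Two Bose gases collapse at the mean-field level when their mutual attraction overcomes their internal repulsion. Quantum fluctuations arrest the collapse and produce a dilute self-bound liquid [1], which has been observed in homonuclear and heteronuclear mixtures [2]. Spada, Pilati and Giorgini [3] followed this liquid to finite temperature with path-integral Monte Carlo (PIMC) simulations. For a symmetric mixture with $a_{12}/a=-1.1$ and $-1.2$ they found that a normal vapor coexists with a superfluid liquid, and they estimated a critical point from isotherms of 512 particles. Their work leaves open how much attraction coexistence requires, what kind of point terminates it, and what happens in asymmetric mixtures.

Existing theories do not answer these questions. Bogoliubov-type treatments describe droplets at much lower temperatures [4], or coexistence driven by imbalance or coherent coupling [5]. A tricritical end point has been discussed for generic quantum liquids [6]. Mixtures with infinite-range forces have been solved [7], but they lack the critical fluctuations of Bose-Einstein condensation (BEC) with short-range forces. Such fluctuations have been found to make BEC first order in spin-1 gases [8]. The fixed points of two coupled order parameters are also well studied [9]. To our knowledge they have not been used to locate the end point in terms of atomic parameters.

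In this Letter we provide this connection. Our main result, Eq. (8), gives the threshold attraction for any masses and scattering lengths. The threshold is four to five times weaker than the attraction needed for a droplet at $T=0$. We derive it first for strongly asymmetric mixtures, where the Maxwell construction can be carried out exactly, and then in general. The critical temperature follows in Eq. (10).

We set $\hbar=k_B=1$ and start from

$$
H=\int d\mathbf r\Big[\sum_{i}\frac{\nabla\psi_i^\dagger\cdot\nabla\psi_i}{2m_i}+\frac12\sum_{i,j}g_{ij}\psi_i^\dagger\psi_j^\dagger\psi_j\psi_i\Big],\tag{1}
$$

with $g_{ij}=2\pi a_{ij}(m_i+m_j)/m_im_j$, $g_{ii}>0$ and $g_{12}<0$. The attraction and the asymmetry are measured by

$$
\gamma=\frac{g_{12}}{\sqrt{g_{11}g_{22}}},\qquad \eta=\frac{m_2a_{22}}{m_1a_{11}}\le1 .
$$

For $\gamma>-1$ the ground state is a stable gas. The symmetric mixture of Ref. [3] has $\eta=1$ and $\gamma=a_{12}/a$.

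We assume that all scattering lengths are small compared with the thermal wavelengths $\lambda_i=\sqrt{2\pi/m_iT}$. Near BEC the nonzero Matsubara modes can then be eliminated perturbatively, as for a single gas [10]. Writing the static modes as $\sqrt{m_iT}(\phi_i^x+i\phi_i^y)$ gives the classical action

$$
S=\int d\mathbf r\Big\{\sum_i\Big[\frac{(\nabla\phi_i)^2}{2}+\frac{t_i}{2}\phi_i^2+\frac{u_i}{4}\phi_i^4\Big]+\frac w2\phi_1^2\phi_2^2\Big\}.\tag{2}
$$

To leading order, $u_i=2m_i^2Tg_{ii}$, $w=2m_1m_2Tg_{12}$ and $t_i=-2m_i\mu_i+\text{const}$. The cutoff dependence of Eq. (2) is absorbed in the $t_i$, and $1/u_1$ sets the unit of length. The phase diagram in the plane of the chemical potentials therefore depends only on $u_2/u_1\simeq\eta$ and on

$$
\gamma_T=\frac{w}{\sqrt{u_1u_2}}=\gamma\Big[1-\sqrt{T/T_0}+O(a^2/\lambda^2)\Big].\tag{3}
$$

The scale $T_0$ is given in Sec. I of the Supplemental Material (SM). Heating weakens the effective attraction.

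The essential input is a property of a single component. Let $f(t)$ be its free-energy density in units of $T$, with $t=0$ at BEC. Its reduced compressibility is

$$
\kappa(t)=g\,\partial n/\partial\mu=-2uf''(t).
$$

This is the universal specific-heat function of the Gaussian-to-XY crossover [11]. It vanishes deep in the normal phase and tends to 1 deep in the condensed phase. Its maximum is a finite cusp at the transition,

$$
\kappa(t)\simeq K-c_\pm|t/u^2|^{|\alpha|},\qquad t\to0^\pm,\tag{4}
$$

because $\alpha=-0.0153(3)$ is negative [12]. Since $\alpha$ is small, the cusp is high. In Sec. II of the SM we estimate $K=15.6(7)$.

We first take $\eta\to0$ at fixed $-1<\gamma_T<0$. Set $u_1=1$, $\phi_2=\eta^{-1/4}\chi$ and $t_2=\eta^{1/2}\tau_2$. The parameter $\eta$ then appears in Eq. (2) only through the term $\eta^{-1/2}(\nabla\chi)^2/2$. Fluctuations of $\chi$ are suppressed by $\eta^{1/2}$, so its saddle point becomes exact, while component 1 keeps all its fluctuations. With $\rho=\chi^2$, the free energy is the minimum over $\rho\ge0$ of

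$$
F(\rho)=f(t_1+\gamma_T\rho)+\frac{\tau_2}{2}\rho+\frac{\rho^2}{4},\qquad
2F''=1-\gamma_T^2\,\kappa(t_1+\gamma_T\rho).\tag{5}
$$

The minimum exists because $F''\to(1-\gamma_T^2)/2>0$ at large $\rho$. If $\gamma_T^2K<1$, then $F$ is strictly convex and all densities vary continuously.

If $\gamma_T^2K>1$, choose $t_1>0$ inside the interval around $t=0$ where $\gamma_T^2\kappa>1$. Then $F$ is strictly concave on an interval $(0,\rho_1)$ with $t_1+\gamma_T\rho_1<0$, and no minimum can lie there. The minimum is at $\rho=0$ for large $\tau_2$, and at $\rho\ge\rho_1$ for very negative $\tau_2$. It must therefore jump between the two.

At $\rho=0$ both components are normal. At $\rho\ge\rho_1$ both are condensed and both densities are higher. This is the liquid-vapor transition, and it occurs precisely when

$$
\gamma_T<\gamma_c=-K^{-1/2}=-0.253(6)\qquad(\eta\to0).\tag{6}
$$

The mechanism is the instability of a compressible system near a λ point, due to Rice and to Larkin and Pikin [13]. Here the second condensate acts as the elastic medium.

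At finite $\eta$ both components fluctuate critically where they condense together. Their coupling is the product $\varepsilon_1\varepsilon_2$ of two XY energy operators, each of dimension $\Delta=1.51136(22)$ [12]. Its renormalization-group eigenvalue is $y=3-2\Delta=\alpha/\nu=-0.0227(4)$ [14]. Since $y$ is small, conformal perturbation theory [15] applies. The dimensionless coupling $z$ at length scale $\ell$ obeys

$$
\frac{dz}{d\ln\ell}=yz-\frac C2z^2+O(z^3).\tag{7}
$$

Here $C=0.6904$ is the square of the three-point coefficient $0.830914(32)$ of $\varepsilon$ [12].

A weak attraction flows to zero, and the two gases condense continuously. This basin ends at the unstable fixed point $z_*=2y/C=-0.066$. It is the mixed, or biconal, fixed point of Ref. [9], and it lies on the attractive side because $\alpha<0$.

The initial value of $z$ is fixed by the sum rule that expresses $K$ as an integral of density correlations (SM, Sec. III). For $\eta=1$ it is $z=|y|K\gamma_T$. For general $\eta$, setting it equal to $z_*$ gives

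$$
\boxed{\;\frac1{\gamma_c^2}=K+\Big(\frac{C^2K^2}{4}-K\Big)\eta^{|\alpha|/\nu}\;}\tag{8}
$$

to leading order in $\alpha$, uniformly in $\eta$. Numerically, $\gamma_c^{-2}\simeq15.6+13.4\,\eta^{0.023}$.

Equation (8) tends to the exact result (6) as $\eta\to0$, but very slowly. It gives $\gamma_c\simeq-0.19$ throughout $10^{-3}\le\eta\le1$, so realistic mixtures share practically the same threshold. An estimate of the next order in $\alpha$ moves this value to $-0.15$, which indicates its accuracy.

For $\gamma_T<\gamma_c$ the flow runs to strong attraction. Identifying this entire range with a first-order transition assumes that no further fixed point stops the flow. We know of none for $-1<\gamma_T<0$, but we have not excluded one. The assumption is not needed for $\eta\to0$, as shown above, or for $\gamma_T$ close to $-1$, which we consider next.

Near $\gamma_T=-1$ the quartic potential in Eq. (2) has an almost flat valley. The mode transverse to the valley has an inverse correlation length $M$ proportional to the condensate amplitude. It contributes $-M^3/12\pi$ to the free energy, and this cubic term makes the transition first order [16]. For the symmetric mixture the expansion parameter is $x=(1+\gamma_T)/(1-\gamma_T)$. A two-loop calculation (SM, Sec. IV) gives the density jump

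$$
\Delta n=\frac{32\pi}{9}\,\frac{(1-\gamma_T)\,a}{x^2\lambda^4}\Big[1-\frac{27}{4}x+\frac{39}{8}x^{3/2}+\dots\Big],\tag{9}
$$

valid for $a/\lambda\ll x\ll1$.

We can now determine the critical point, which is reached when heating brings $\gamma_T$ up to $\gamma_c$. For $\gamma$ slightly below $\gamma_c$, Eq. (3) gives

$$
T_c=T_0\Big(1-\frac{\gamma_c}{\gamma}\Big)^2,\qquad
n_{i,c}=\frac{\zeta(3/2)}{\lambda_i^3},\qquad
p_c=\zeta(5/2)\,T_c\sum_i\lambda_i^{-3}.\tag{10}
$$

The wavelengths are taken at $T_c$, and relative corrections are of order $a/\lambda$. In the symmetric case

$$
T_0=\frac{\pi}{2\zeta(1/2)^2(1-\gamma)^2(2-\gamma)^2\,ma^2},
$$

which equals $0.11/ma^2$ at threshold. The critical temperature thus vanishes at $\gamma_c$, far from the collapse threshold.

The approach to this point differs sharply from classical behavior. The slope of Eq. (7) at $z_*$ is $|y|$, so the correlation length at coexistence grows as $\xi\propto(T_c-T)^{-1/|y|}$. The density has dimension $\Delta+z_*$ and the condensate density has dimension $1.04$ [12]. To leading order in $\alpha$,

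$$
\Delta n\propto(T_c-T)^{1/|\alpha|},\qquad n_0\propto(\Delta n)^{0.7}.\tag{11}
$$

The solvable limit gives the first law independently. By Eq. (4), the width of the concave region of $F$, and hence of the Maxwell construction, scales as $(K-\gamma_T^{-2})^{1/|\alpha|}$. For comparison, the exponent of $\Delta n$ is $1/2$ in van der Waals theory and 1 at a mean-field tricritical point. Here the coexistence region ends in a long and extremely thin tail.

This suggests an interpretation of the PIMC results. In Table I we evaluate $\gamma_T$ at the two reported critical points, using the unexpanded ratio of the one-loop couplings (S3). Both give $\gamma_T=-0.63$. We also list the temperature $T^*$ at which the bracket in Eq. (9) vanishes, namely where $x=0.225$. It indicates where the large density jump disappears.

| $a_{12}/a$ | $T_c$ from Ref. [3] | $\gamma_T$ at that $T_c$ | $T^*$ |
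|---|---|---|---|
| $-1.2$ | 0.0138(8) | $-0.63$ | 0.0133 |
| $-1.1$ | 0.0113(9) | $-0.63$ | 0.0113 |

*Table I. Comparison with PIMC. Temperatures are in units of $1/ma^2$.*

No parameter is adjusted, but the agreement may be partly accidental. At these temperatures the one-loop correction doubles the intraspecies coupling, and $x$ is not small. With this reservation, the simulations appear to locate the beginning of the tail, which 512 particles could not resolve. Our expansions do not determine the true end point for these two values of $a_{12}$.

The end point itself will be hard to observe, but coexistence without a self-bound ground state should be accessible. For $a_{12}=-0.92a$ and $a/\lambda=10^{-3}$ one has $x\simeq0.05$. Equation (9) then predicts that the density roughly doubles at the transition. In a large trapped cloud this would appear as a step in the density profile that shrinks on cooling toward $T=0$.

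In conclusion, liquid-vapor coexistence in attractive Bose mixtures extends far beyond the droplet regime. Its threshold is determined by the λ anomaly of a single Bose gas and depends only weakly on masses and scattering lengths. Classical simulations of Eq. (2) could test the absence of further fixed points and provide the density jump between the regimes of Eqs. (9) and (11).

---

# Supplemental Material

## I. Classical-field theory for binary mixtures

Consider uniform static fields with $|\psi_i|^2=\rho_i$. They act on the nonzero Matsubara modes in three ways:

- The energy of species $i$ is shifted by $2g_{ii}\rho_i+g_{12}\rho_j$, with $j\ne i$.
- Pairs of species $i$ are created with amplitude $g_{ii}\rho_i$.
- The species are converted into each other, and mixed pairs are created, each with amplitude $g_{12}\sqrt{\rho_1\rho_2}$.

First-order perturbation theory shifts the chemical potentials. At second order the grand-potential density changes by

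$$
\delta\Omega=-\frac12\sum_i\big[(2g_{ii}\rho_i+g_{12}\rho_j)^2P_{ii}+g_{ii}^2\rho_i^2Q_{ii}\big]-g_{12}^2\rho_1\rho_2(P_{12}+Q_{12}).\tag{S1}
$$

With $\epsilon_i=k^2/2m_i$ and $\omega_n=2\pi nT$, the two bubbles are

$$
P_{ij},\,Q_{ij}=T\sum_{n\ne0}\int\frac{d\mathbf k}{(2\pi)^3}\frac1{(\epsilon_i-i\omega_n)(\epsilon_j\mp i\omega_n)} .
$$

We use $\int d\mathbf k\,(2\pi)^{-3}[(k^2+p^2)(k^2+q^2)]^{-1}=1/4\pi(p+q)$. The frequency sum is evaluated in dimensional regularization, in which the $g_{ij}$ are the physical couplings. This gives

$$
P_{ij}=\frac{\zeta(1/2)}{\pi}\sqrt{\frac T{2\pi}}\frac{m_im_j}{\sqrt{m_i}+\sqrt{m_j}},\qquad
Q_{ij}=\frac{(\sqrt{m_i}+\sqrt{m_j})^2}{m_i+m_j}P_{ij}.\tag{S2}
$$

Both are negative. Define $b_i=-g_{ii}P_{ii}=2|\zeta(1/2)|a_{ii}/\lambda_i$. From Eq. (S1), the couplings that replace $g_{ij}$ in $u_i$ and $w$ are

$$
\begin{aligned}
G_{ii}&=g_{ii}\,(1+6b_i+\gamma^2b_j),\\
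G_{12}&=g_{12}\,[1+2b_1+2b_2-g_{12}(P_{12}+Q_{12})].
\end{aligned}\tag{S3}
$$

Expanding $\gamma_T=G_{12}/\sqrt{G_{11}G_{22}}$ yields Eq. (3), with

$$
\sqrt{T/T_0}=\Big(1+\frac{\gamma^2}2\Big)(b_1+b_2)+g_{12}(P_{12}+Q_{12}).\tag{S4}
$$

For $g_{12}<0$ every term is positive and proportional to $\sqrt T$. In the symmetric case the right side equals $(1-\gamma)(2-\gamma)b$. It vanishes at $\gamma=1$, as SU(2) symmetry requires. Field renormalization and operators omitted from Eq. (2) enter at relative order $a^2/\lambda^2$ or higher.

## II. Compressibility at the λ point

Equations (6) and (8) do not depend on how $K$ is evaluated. Here we estimate it by interpolating between perturbation theory and the known critical behavior. We use three published XY quantities:

- the exponent $\nu=1/(3-\Delta)=0.67175$ [12];
- the correction exponent $\omega=0.789(4)$ [17];
- the amplitude ratio $R=0.355(3)$ [18], defined so that the singular part of $-f''$ is $R^3/(\alpha\xi^3t^2)$ as $t\to0^+$.

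Here $\xi$ is the second-moment correlation length.

For one component in the normal phase, the tadpole and sunset diagrams give

$$
t=\xi^{-2}+\frac{u}{\pi\xi}+\frac{u^2}{2\pi^2}\ln\xi+\text{const}+O(u^3\xi).
$$

With $j=u\xi/2\pi$, it follows that

$$
J\equiv\frac{dt}{d\xi^{-2}}=1+j-j^2+c_3j^3+\dots\tag{S5}
$$

The three-loop series of Ref. [19] correspond to $c_3=2.32$.

The effective exponent $s=d\ln J/d\ln j$ runs from 0 to $s_*=2-1/\nu=0.51136$. At small $s$, Eq. (S5) gives

$$
\frac{ds}{d\ln j}=s-3s^2+(6c_3-10)s^3+\dots
$$

Near $s_*$ this derivative equals $\omega(s_*-s)$. Separating the two poles of its inverse,

$$
\frac{d\ln j}{ds}=\frac1s+\frac1{\omega(s_*-s)}+q(s),\qquad q(s)=0.521+0.23s+\dots\tag{S6}
$$

Integration gives $J\to Dj^{s_*}$ at large $j$, where

$$
\ln D=s_*\Big(1-\ln s_*-\frac1\omega\Big)-\int_0^{s_*}(s_*-s)\,q(s)\,ds .
$$

Keeping one term of $q$ gives $D=1.148$, and keeping two gives $D=1.142$. We use the latter and allow a 1% error.

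A further integration gives $t\simeq2\nu D\xi^{-2}j^{s_*}$. The definition of $R$ then implies

$$
\kappa\simeq K-K'j^{y},\qquad K'=\frac{\pi R^3}{|\alpha|\nu^2D^2}=15.6(7).\tag{S7}
$$

Since $\kappa$ is of order one at $j\sim1$, the difference $K-K'$ is not enhanced by $1/|\alpha|$.

To estimate this difference, note that $\kappa=j(1-j)/2+O(j^3)$. Hence

$$
h(s)\equiv\frac{d\kappa}{d\ln j}=\frac s2+\frac{s^2}2+O(s^3).
$$

At $s_*$ these two terms give 0.386, while Eq. (S7) requires $h_*=|y|K'=0.356$. This is an independent check of $K'$ at the 10% level. Adding $-0.23s^3$ to $h$ removes the mismatch. Up to $O(y)$,

$$
K-K'=\int_0^{s_*}\Big[(h-h_*)\frac{d\ln j}{ds}+\frac{h_*}s\Big]ds-h_*\ln s_* .
$$

With Eq. (S6) this is smaller than 0.1 in magnitude, so $K=15.6(7)$.

## III. Location of the end point

### Flow equations

Normalize the energy operators by $\langle\varepsilon_i(\mathbf r)\varepsilon_i(0)\rangle=r^{-2\Delta}$, and let $\mathcal O=\varepsilon_1\varepsilon_2$. At cutoff $\ell$ we write the interspecies term as $(z/4\pi)\,\ell^{-y}\int\mathcal O$.

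The unperturbed theories are independent, so their three-point functions factorize. The product $\mathcal O(\mathbf r)\mathcal O(0)$ therefore contains $Cr^{-2\Delta}\mathcal O(0)$. Expand $e^{-S}$ to second order and integrate over pairs with separation between $\ell$ and $\ell+d\ell$. These pairs contribute

$$
\frac12\Big(\frac z{4\pi}\Big)^2\,4\pi C\,\frac{d\ell}{\ell}\;\ell^{-y}\!\int\mathcal O .
$$

Reabsorbing this term in the action gives Eq. (7).

The other scalar operators in the product either shift the $t_i$ or are irrelevant, with eigenvalue at most $-\omega$. The irrelevant ones are generated at order $z^2$ and affect Eq. (7) only at order $z^3$.

Similarly, $\mathcal O\times\varepsilon_2$ contains $\varepsilon_1$ with unit coefficient. For the normalized thermal fields this gives $dt_1/d\ln\ell=(3-\Delta)t_1-zt_2$, and likewise for $t_2$. The combination $\varepsilon_1+\varepsilon_2$ thus has dimension $\Delta+z_*$ at the fixed point, as used in Eq. (11). The dimension of $\phi_i$ is unchanged at first order.

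### Initial condition

Let $E_i=(\phi_i^2-\langle\phi_i^2\rangle)/2$. Apart from shifts of the $t_i$, the interspecies term is $2wE_1E_2$. For a pure critical component, $E_i=A_i\varepsilon_i$ at distances $r\gg1/u_i$. The compressibility sum rule reads

$$
K=2u_i\int d\mathbf r\,\langle E_i(\mathbf r)E_i(0)\rangle .
$$

Distances $r\lesssim1/u_i$ contribute a number of order one, whereas $K$ is of order $1/|y|$. The contribution from $r>\ell$ is therefore

$$
k_i(\ell)=\frac{8\pi u_iA_i^2}{|y|}\,\ell^y=K(u_i\ell)^y\,[1+O(y)].\tag{S8}
$$

This fixes $A_i$. When $u_1$ and $u_2$ are comparable,

$$
z=8\pi wA_1A_2\ell^y=|y|\,\gamma_T\sqrt{k_1k_2}.\tag{S9}
$$

At threshold $\gamma_T=O(y)$, so terms of higher order in $w$ acquired during the crossover are relative corrections $O(y)$. For $\eta=1$, the condition $z=z_*$ gives $\gamma_c=-2/CK$.

For $\eta\ll1$ there is a range of scales on which component 1 is critical and component 2 is still almost free. In this range the term $w\phi_2^2E_1$ generates the potential

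$$
-\frac12w^2\phi_2^4\int_{r<\ell}d\mathbf r\,\langle E_1(\mathbf r)E_1(0)\rangle .
$$

The quartic coupling of component 2 becomes

$$
u_2(\ell)=u_2\big\{1-\gamma_T^2[K-k_1(\ell)]\big\}.\tag{S10}
$$

Corrections are governed by $u_2(\ell)\ell$ and $w^2A_1^2\ell^{1+y}$, both of which grow with $\ell$. The first reaches unity at the scale $\ell_2=1/u_2(\ell_2)$, where component 2 crosses over to XY behavior. The second is then of order $z^2$, which is small at threshold.

We may therefore apply Eq. (S9) at $\ell_2$, with $u_2$ replaced by $u_2(\ell_2)$ and $k_2=K$:

$$
z^2=\frac{y^2\gamma_T^2Kk_1}{1-\gamma_T^2(K-k_1)} .
$$

Setting $z=2y/C$ gives

$$
\gamma_c^{-2}=K-k_1+\frac{C^2}4Kk_1 .\tag{S11}
$$

It remains to evaluate $k_1(\ell_2)$. At threshold $u_2(\ell_2)/u_2=C^2\gamma_c^2Kk_1/4$, so Eq. (S8) becomes

$$
\Big(\frac{k_1}{K}\Big)^{1-|y|}=\Big(\eta\,\frac{C^2\gamma_c^2K^2}{4}\Big)^{|y|}.
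$$

By Eq. (S11), the factor multiplying $\eta$ lies between 1 and $C^2K/4$. Replacing $k_1$ by $K\eta^{|y|}$ therefore changes Eq. (S11) by a relative amount $O(y\ln|y|)$, uniformly in $\eta$. This gives Eq. (8).

### Size of the next order

The following argument serves only as an error estimate. For $\eta=1$ and $\gamma_T=1$ the action has O(4) symmetry. The corresponding fixed point has $\nu_4=0.750$, and its quadratic and quartic anisotropies have eigenvalues $Y_2=1.8145$ and $Y_4=0.125(5)$ [20].

The two thermal eigenvalues are split by $2z$, so this point lies at $z\simeq(Y_2-1/\nu_4)/2=0.24$. Equation (7) has a zero there if we add the term $1.83z^3$. The slope at this zero is then 0.13, in agreement with $Y_4$. The same cubic term moves $z_*$ to $-0.052$, the threshold to $\gamma_c\simeq-0.15$, and the exponent of $\Delta n$ to about 50.

## IV. Density jump near the collapse threshold

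We use the strict expansion developed for gauge theories in Ref. [21]. For the balanced symmetric mixture, put $u_\pm=(u\pm w)/2$, so that $x=u_+/u_-$. With $\phi^2=\phi_1^2+\phi_2^2$, the potential is

$$
\frac t2\phi^2+\frac{u_+}4(\phi^2)^2+\frac{u_-}4(\phi_1^2-\phi_2^2)^2 .
$$

Write $\phi^x_{1,2}=(v+\sigma\pm h)/\sqrt2$ and $\phi^y_{1,2}=(\pi_+\pm\pi_-)/\sqrt2$. The last term becomes

$$
u_-[(v+\sigma)h+\pi_+\pi_-]^2 .
$$

The field $h$ is heavy, with $M^2=2u_-v^2$, and the other three are light.

The loop of $h$ contributes $-(M^2+t+u_+v^2)^{3/2}/12\pi$. At two loops the light fields may be taken massless, and their tadpoles vanish in dimensional regularization. The vertices $2u_-v\sigma h^2$ and $2u_-vh\pi_+\pi_-$ then give

$$
-u_-^2v^2\,[4I(2M)+2I(M)].
$$

Here $I(m)=-(\ln m)/16\pi^2+\text{const}$ is the three-dimensional sunset integral, which depends only on the sum $m$ of its three masses. The constants are absorbed in $t$, leaving $(3u_-M^2/16\pi^2)\ln M$.

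Define

$$
M_0=\frac{2u_-}{3\pi x},\qquad q=\frac M{M_0},\qquad \tau=\frac{4t}{xM_0^2}.
$$

In units of $xM_0^4/16u_-$, the potential is $U_0+xU_1+\dots$, where

$$
\begin{aligned}
U_0&=\tau q^2-2q^3+q^4,\\
U_1&=-\tfrac34\tau q-\tfrac32q^3+\tfrac{27}4q^2\ln q .
\end{aligned}\tag{S12}
$$

The liquid minimum of $U_0$ obeys $\tau=3q-2q^2$. It is degenerate with the vapor, $q=0$, at $\tau=q=1$.

We next include the light fields. In the vapor all four fields have squared mass $t=xM_0^2\tau/4$. In the liquid the $\pi_\pm$ are massless Goldstone modes, and the curvature of $U_0$ gives $m_\sigma^2=xM_0^2(4q^2-3q)/4$. A field of mass $m$ contributes $-m^3/12\pi$. The free energy of the liquid relative to the vapor therefore acquires the term $x^{3/2}U_{3/2}$, with

$$
U_{3/2}=\tau^{3/2}-\tfrac14(4q^2-3q)^{3/2}.\tag{S13}
$$

Each further heavy loop costs a factor $u_-/M\sim x$, and each further light loop costs at most $u_-/\sqrt t\sim x^{1/2}$. The omitted terms are thus of order $x^2$, up to logarithms.

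Regard all the $U_k$ as functions of $\tau$ along the leading-order minimum, and denote $d/d\tau$ by a prime. At $\tau=1$ we have $q'=-1$, $U_0'=1$ and $U_0''=-2$. A correction $x^kU_k$ shifts coexistence by $\delta\tau=-x^kU_k$. It therefore changes the slope $U'$ at coexistence by $x^k(U_k'+2U_k)$. From Eqs. (S12) and (S13),

$$
U_1=-\tfrac94,\qquad U_1'=-\tfrac94,\qquad U_{3/2}=\tfrac34,\qquad U_{3/2}'=\tfrac{27}8 .
$$

The jump of $\langle\phi^2\rangle$ is twice the $t$ derivative of the free-energy difference:

$$
\Delta\langle\phi^2\rangle=\frac{M_0^2}{2u_-}\,U'=\frac{2u_-}{9\pi^2x^2}\Big[1-\frac{27}4x+\frac{39}8x^{3/2}+\dots\Big].
$$

Using $\Delta n=mT\Delta\langle\phi^2\rangle$ and $u_-=4\pi amT(1-\gamma_T)$ gives Eq. (9). The classical description requires $M_0\lambda\ll1$, which is the condition $a/\lambda\ll x$.
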